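\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tld}{\widetilde}
\DeclareMathOperator*{\avg}{avg}

\title{Sharp Conditions for Gaussian Limits of Codegree Processes\\ in Sampled Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

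\begin{abstract}
We study estimation of the distribution of normalized $r$-codegrees of a network from the subgraph induced on a random set of vertices. Let $m$ be the expected sample size and $\lambda$ the order of a sampled codegree. When $m=o(\lambda^{1+\alpha})$, we give a necessary and sufficient condition for the empirical codegree process to converge to its Gaussian limit on the unit ball of $C^{1,\alpha}$. It lowers the threshold $\alpha>1/2$ of Daniel and Mukherjee to $\alpha>1/(2r)$, and to $\alpha>0$ for dense graphs and bounded graphon models. We then construct a debiased estimator with the same limit on the unit ball of $C^s$, for $s>1+1/(2r)$, whenever $m=o((\lambda\log m)^s)$. This doubles the range of sparsity exponents. For the degree distribution of sparse networks, we prove that both conditions are necessary for every estimator.
\end{abstract}

\section{Introduction}

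Suppose that each of the $n$ vertices of a network is retained independently with probability $p$, and that only the induced subgraph is seen. Recovering the degree distribution from such a sample is a classical problem \cite{Frank,ZKS}. A natural extension asks for the distribution of $r$-codegrees, the numbers of common neighbors of sets of $r$ vertices. If $q$ is the edge density, the difficulty is governed by the expected sample size $m=np$ and by $\lambda=mq^r$, the order of a codegree in the sample.

Daniel and Mukherjee \cite{DM} recently proved a functional central limit theorem in this setting. To our knowledge it is the strongest result available. Put
\[
\gamma_*:=\limsup_{n\to\infty}\frac{\log(1/q)}{\log m},\qquad \alpha_*:=\frac{r\gamma_*}{1-r\gamma_*}.
\]
Under assumptions (A1)--(A4) below, \cite[Theorem 1.8]{DM} shows that the rescaled error of the empirical codegree distribution converges to a Gaussian process, uniformly over the unit ball of $C^{1,\alpha}$, provided that
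\begin{equation}\label{eq:old}
\gamma_*<\frac1{2r}\qquad\text{and}\qquad \max\{\alpha_*,1/2\}<\alpha\le1 .
\end{equation}
Their counterexamples concern $r=1$, exclude both endpoints, and apply only to the empirical distribution.

In this paper, we improve both parts of \eqref{eq:old} under the same structural assumptions. Theorem \ref{thm:plugin} replaces the condition $\alpha>1/2$ by a deterministic criterion that is necessary and sufficient for each parent sequence. The criterion holds whenever $\alpha>1/(2r)$, and for every $\alpha>0$ in many standard models. Theorem \ref{thm:debiased} shows that a debiased estimator has the same Gaussian limit throughout the range $\gamma_*<1/r$, on H\"older balls of sufficient smoothness. For $r=1$, our conditions are necessary for all estimators, including the endpoints and a logarithmic factor (Corollary \ref{cor:complete}).

Our criterion is a network analogue of the conditions of Gin\'e and Zinn \cite{GZ} for Lipschitz classes to be Donsker. The debiased estimator applies the inversion of binomial thinning, used for degree frequencies by Frank \cite{Frank}, to a test function whose high frequencies have been removed. The same idea underlies deconvolution kernels \cite{SC} and the estimator of Zhou and Li \cite{ZL} in the Gaussian shift model, and smoothing of unbiased estimators was used in graph sampling by Klusowski and Wu \cite{KW}. A smoothness threshold of the same form as ours appears in the work of Koltchinskii and Zhilova \cite{KZ}. The resolution $(\lambda\log m)^{-1/2}$ is known from mixtures of independent binomials \cite{VKVK}; see also \cite{LK}. In our problem the observed codegrees are dependent, and this dependence contributes to the limit.

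Related limit theorems concern motif counts under vertex sampling \cite{BDM} and degree distribution functions of graphon-generated graphs \cite{DDS,LL}. Lunde and Lahiri \cite{LL} also work with an explicit Hoeffding decomposition. Their randomness comes from the graph model, whereas our parent graph is fixed.

\subsection{Asymptotic notation}

We write $x\lesssim y$ if $x\le Cy$ for all large $n$, where $C$ does not depend on $n$, on the test function, or on the frequency $K$. We write $x\asymp y$ if $x\lesssim y\lesssim x$. Sums over $K$ run through $1,2,4,\dots$. The symbol $\avg$ denotes a uniform average, and $\avg_S$ runs over the $r$-subsets of $[n]$. Weak convergence to a tight limit in $\ell^\infty$, in the sense of \cite{vdVW}, is denoted by $\Rightarrow$. We suppress the dependence of $p,q,m,\lambda,N$ on $n$.

\subsection{Setup and sampling design}

Fix $r\ge1$, and let $G_n$ be a weighted graph on $[n]$. For $S\subseteq[n]$ put
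\[
G_n(S,j):=\prod_{i\in S}G_n(i,j),\qquad d_S:=\sum_jG_n(S,j),\qquad q:=n^{-2}\sum_{i,j}G_n(i,j).
\]
For $|S|=r$ let $D_S:=d_S/(nq^r)$. The object to be estimated is $\nu_n:=\avg_S\delta_{D_S}$.

Let $X_1,\dots,X_n$ be independent $\mathrm{Ber}(p)$ variables, $\tld V:=\{j:X_j=1\}$ and $N:=|\tld V|$. Let $\tld q$ and $\tld d_S$ be the edge density and codegrees of the subgraph induced on $\tld V$. Its codegree distribution and the empirical codegree process are
\[
\tld\nu_n:=\avg_{S\subseteq\tld V,\,|S|=r}\delta_{\tld d_S/(N\tld q^r)},\qquad T_n(f):=\sqrt m\,\{\tld\nu_n(f)-\nu_n(f)\}.
\]
All estimators are set to $\delta_0$ if $N<r$ or $\tld q=0$.

For $s=k+\alpha$, with $k$ an integer and $0<\alpha\le1$, we write $C^s:=C^{k,\alpha}$, with norm $\sum_{i\le k}\|f^{(i)}\|_\infty+[f^{(k)}]_\alpha$. Let $\cB_s$ be the unit ball of $C^s([0,M])$, where $M$ is the constant in (A3). As in \cite{DM}, the measure $\tld\nu_n$ integrates $f(x\wedge M)$. Everywhere else we extend $f$ to a function in $C^s(\R)$ supported in $[-1,M+1]$. For this we fix a linear extension operator that is bounded in both the $C^s$ norm and the supremum norm, such as a higher-order reflection followed by a cutoff.

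\subsection{Assumptions}

Put $W_n(x,y):=G_n(\lceil nx\rceil,\lceil ny\rceil)/q$. For a kernel $U$ on $[0,1]^2$, let $U^{(t)}(\mathbf x;y):=\prod_{i\le t}U(x_i,y)$ and $D_U^{(t)}(\mathbf x):=\int U^{(t)}(\mathbf x;y)\,dy$. The cut norm $\|F\|_\square$ is the supremum of $|\int_{A\times B}F|$ over $A\subseteq[0,1]^t$ and $B\subseteq[0,1]$. The following assumptions are those of \cite{DM}, without the sparsity condition.

\begin{itemize}
\item[(A1)] $0\le G_n(i,j)=G_n(j,i)\le1$ and $G_n(i,i)=0$.
\item[(A2)] There is a symmetric integrable $W\ge0$ such that, after relabeling the vertices, $\|W_n^{(t)}-W^{(t)}\|_\square\to0$ for $1\le t\le r$.
\item[(A3)] There are constants $M_0<M$ such that $d_S\le M_0nq^{|S|}$ whenever $1\le|S|\le r$.
\item[(A4)] $p\to p_\infty\in[0,1)$ and $m\to\infty$.
\end{itemize}
We say that the codegrees are \emph{bounded through order $2r$} if $d_S\lesssim nq^{|S|}$ uniformly over $1\le|S|\le2r$.

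\subsection{Distributional results}

Let $U_1,\dots,U_r$ be independent and uniform on $[0,1]$, and put $D:=D_W^{(r)}(U_1,\dots,U_r)$. The limit found in \cite{DM} is the centered Gaussian process $\bG$ with covariance $(1-p_\infty)\int_0^1\phi_f\phi_g$, where
\begin{align}
\phi_f(x):={}&r\{\E[f(D)\mid U_1=x]-\E f(D)\}+\E\Big[f'(D)\prod_{i\le r}W(U_i,x)\Big]\notag\\
&-\E[Df'(D)]\,\{1+2r(D_W^{(1)}(x)-1)\}.\label{eq:phi}
\end{align}

To state our criterion, define for a bounded function $g$
\[
w_{Sj}:=\frac{G_n(S,j)}{nq^r},\qquad h_g(j):=n\avg_S g(D_S)w_{Sj},\qquad \|h\|^2:=\avg_j h(j)^2 .
\]
Let $\cI_K$ consist of the intervals $[i/K,(i+1)/K)$ that meet $[0,M]$. Write $h_I$ for $h_{\ind_I}$, and set
\[
V_n(K):=\sum_{I\in\cI_K}\|h_I\|.
\]
Here $h_I(j)$ is the normalized weight of the $r$-sets of neighbors of $j$ whose codegree lies in $I$. Thus $V_n(K)$ is large when different parts of the codegree distribution are influenced by different small sets of vertices.

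\begin{theorem}\label{thm:plugin}
Suppose that (A1)--(A4) hold, that $1<s\le2$, and that $m=o(\lambda^s)$. Then the finite-dimensional distributions of $T_n$ on $C^s([0,M])$ converge to those of $\bG$. Moreover, $T_n\Rightarrow\bG$ in $\ell^\infty(\cB_s)$ if and only if
\begin{equation}\label{eq:crit}
\lim_{L\to\infty}\limsup_{n\to\infty}\sum_{K>L}K^{1-s}V_n(K)=0 .
\end{equation}
\end{theorem}

The criterion follows from the polynomial bound
\begin{equation}\label{eq:poly}
V_n(K)\lesssim K^\kappa\quad\text{for some }0\le\kappa<s-1,
\end{equation}
which is automatic in a wide range.

\begin{proposition}\label{prop:V}
Suppose that (A1), (A3) and (A4) hold, that $s>1$, and that $m\lesssim(\lambda\log m)^s$. Then \eqref{eq:poly} holds in each of the following cases:
\begin{itemize}
\item[(i)] $s>1+1/(2r)$;
\item[(ii)] the codegrees are bounded through order $2r$.
\end{itemize}
\end{proposition}

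We next define the debiased estimator. Fix a real, even Schwartz function $\psi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi_K:=K\psi(K\,\cdot)$ and $P_Kf:=f*\psi_K$, and let $\tau_wg:=g(\cdot+w)$. With
\[
\Omega:=\big(N^{1+1/s}\,\tld q^r\log N\big)^{1/4},\qquad \tld w_{Sj}:=\frac{p\,G_n(S,j)}{N\tld q^r},
\]
define
\begin{equation}\label{eq:est}
\widehat\nu_n(f):=\avg_{S\subseteq\tld V,\,|S|=r}\Big[\prod_{j\in\tld V}\Big(\mathrm{Id}+\frac{\tau_{\tld w_{Sj}}-\mathrm{Id}}p\Big)P_\Omega f\Big](0),
\qquad \widehat T_n:=\sqrt m\,(\widehat\nu_n-\nu_n).
\end{equation}
This estimator depends only on the observed graph, on $p$, and on the class $\cB_s$. For an unweighted graph, the term indexed by $S$ is
\[
\sum_{i=0}^{\tld d_S}\binom{\tld d_S}{i}p^{-i}(1-p^{-1})^{\tld d_S-i}\,(P_\Omega f)\Big(\frac{ip}{N\tld q^r}\Big).
\]

\begin{theorem}\label{thm:debiased}
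Suppose that (A1)--(A4) hold, that $s>1$, and that
\[
m=o\big((\lambda\log m)^s\big).
\]
If $s>1+1/(2r)$, or more generally if \eqref{eq:poly} holds, then $\widehat T_n\Rightarrow\bG$ in $\ell^\infty(\cB_s)$.
\end{theorem}

Since $s(1-r\gamma_*)>1$ implies $m=o(\lambda^s)$, these results give the following strengthening of \eqref{eq:old}. For the comparison, note that $1/(1-r\gamma_*)=1+\alpha_*$.

\begin{corollary}\label{cor:exponent}
Suppose that (A1)--(A4) hold, and that
\[
\gamma_*<\frac1r\qquad\text{and}\qquad s>\max\Big\{\frac1{1-r\gamma_*},\,1+\frac1{2r}\Big\}.
\]
Then $\widehat T_n\Rightarrow\bG$ in $\ell^\infty(\cB_s)$, and if $s\le2$, also $T_n\Rightarrow\bG$. The term $1+1/(2r)$ may be omitted if the codegrees are bounded through order $2r$.
\end{corollary}

\subsection{Examples}\label{sec:examples}

We use the following result on graphon-generated parents \cite[Theorem 1.3]{DM}. Let $W\ge0$ be symmetric with $\int W=1$, and let $D_W^{(t)}$ be bounded for $t\le r$. Given independent uniform variables $U_i$, join $i$ and $j$ independently with probability $1\wedge\rho_nW(U_i,U_j)$, where $\rho_n\to0$ and $n\rho_n^r/\log n\to\infty$. Then almost surely $q/\rho_n\to1$, (A2) holds, and eventually $d_S\le4(1+\|D_W^{(t)}\|_\infty)nq^t$ for all $|S|=t\le r$. We also note that, because $\log n\le\log m+1/p$,
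\begin{equation}\label{eq:logs}
mx_n/\log m\to\infty\quad\text{implies}\quad nx_n/\log n\to\infty .
\end{equation}

\begin{example}[Dense graphs and bounded graphons]
If $\liminf q>0$, the codegrees are bounded through every order and $\lambda\asymp m$. Hence $T_n\Rightarrow\bG$ on the unit ball of $C^{1,\alpha}$ for every $\alpha>0$.

Next let the parent be generated as above from a bounded graphon, such as a stochastic block model. If $s\le3/2$ and $m\lesssim(m\rho_n^r\log m)^s$, then $m\rho_n^{2r}/\log m\to\infty$. By \eqref{eq:logs} and the quoted result with $2r$ in place of $r$, the codegrees are almost surely bounded through order $2r$. For these models the threshold $1/2$ in \eqref{eq:old} therefore disappears for every $r$, and $\alpha>\alpha_*$ suffices.
\end{example}

\begin{example}[Sparser graphs]
Let $r=1$ and $q\asymp m^{-2/3}$, which is outside the range \eqref{eq:old}. Then $\lambda\asymp m^{1/3}$, and Theorem \ref{thm:debiased} applies for every $s\ge3$. The endpoint $s=3$ is covered because of the logarithm. By Corollary \ref{cor:complete} below, no estimator works for $s<3$.
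\end{example}

\subsection{Sharpness of the conditions}\label{sec:sharp}

Fix $M\ge15$, sampling ratios satisfying (A4), and numbers $\rho_n\to0$ with $m\rho_n^r/\log m\to\infty$. Call $(G_n)$ \emph{admissible} if it satisfies (A1)--(A3) and $q/\rho_n\to1$. Then $\lambda\sim m\rho_n^r$, so the rate conditions above are the same for all admissible sequences. An \emph{estimator} assigns a bounded function on $\cB_s$ to each observed labeled graph. It may depend on $n$, $p$ and $\rho_n$.

The first result shows that the rate condition in Theorem \ref{thm:plugin} cannot be weakened, for any $r$.

\begin{proposition}\label{prop:pluginrate}
Let $r\ge1$ and $1<s\le2$. There are an admissible sequence of unweighted graphs with $\bG\equiv0$, functions $f_n\in\cB_s$, and $c>0$ such that
\[
\liminf_{n\to\infty}\bP\big(|\tld\nu_n(f_n)-\nu_n(f_n)|\ge c\lambda^{-s/2}\big)>0 .
\]
\end{proposition}

The next two results apply to all estimators.

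\begin{theorem}\label{thm:minimax}
Let $r=1$ and $s>1$. There are $c>0$ and functions $f_n\in\cB_s$ with $\|f_n\|_{C^1}\to0$ such that, for every sequence of estimators $\check\nu_n$, some admissible sequence of unweighted graphs satisfies
\[
\liminf_{n\to\infty}\bP\big(|\check\nu_n(f_n)-\nu_n(f_n)|\ge c(\lambda\log m)^{-s/2}\big)\ge\tfrac12 .
\]
\end{theorem}

\begin{proposition}\label{prop:endpoint}
Let $r=1$. There is an admissible sequence of unweighted graphs for which $\bG$ has no version that is almost surely bounded on $\cB_{3/2}$.
\end{proposition}

Together with the positive results, these settle the problem for degrees.

\begin{corollary}\label{cor:complete}
Let $r=1$ and $s>1$. There exist estimators with $\sqrt m(\check\nu_n-\nu_n)\Rightarrow\bG$ in $\ell^\infty(\cB_s)$ for every admissible sequence if and only if
\[
s>3/2\qquad\text{and}\qquad m=o\big((\lambda\log m)^s\big).
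\]
For $s\le2$, the empirical distribution has this property if and only if $s>3/2$ and $m=o(\lambda^s)$.
\end{corollary}

In view of Proposition \ref{prop:V}, one might expect \eqref{eq:crit} to hold for all $s>1$ once $r\ge2$. This is false.

\begin{proposition}\label{prop:two}
Let $r=2$, $p=1/2$ and $s=11/10$. There is a sequence of weighted graphs satisfying (A1)--(A4) and $m=o(\lambda^s)$ for which \eqref{eq:crit} fails.
\end{proposition}

\subsection{Overview of the proofs}

Both $T_n$ and $\widehat T_n$ are compared with one linear function $L_n$ of the sampling variables. We split the test function into dyadic frequency blocks. Lemma \ref{lem:main} bounds every Hoeffding component of the estimators, uniformly over a block of frequency $K$, in terms of $V_n(K)$. This takes the place of the biclique counts and the chaining argument in \cite{DM}. For the debiased estimator, the higher components at frequency $K$ are amplified by $\exp(CK^2/\lambda)$. This factor is harmless as long as $K^2=o(\lambda\log m)$, which explains the logarithm.

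The exponent $1/(2r)$ comes from counting copies of $K_{2r,r}$ from the side with $r$ vertices, where (A3) applies. For the lower bound in Theorem \ref{thm:minimax}, we tilt the law of each row of the adjacency matrix by an oscillating function of its sum. The unsampled columns average the oscillation away.

\subsection{Discussion and future directions}

Two questions remain open for $r\ge2$. Theorem \ref{thm:plugin} decides convergence for each parent sequence, but we do not know the worst-case smoothness threshold over all sequences. For $r=2$ our results place it between $\alpha=1/10$ and $\alpha=1/4$. We also do not know whether the rate condition in Theorem \ref{thm:debiased} is necessary for all estimators. The construction for $r=1$ uses vertices with identical neighborhoods, which (A3) excludes for sparse unweighted graphs when $r\ge2$.

\section{Frequency estimates and the linear process}\label{sec:est}

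Throughout Sections \ref{sec:est} and \ref{sec:conv} we assume (A1), (A3) and (A4). From the definitions,
\begin{equation}\label{eq:basic}
\sum_jw_{Sj}=D_S\le M_0,\qquad 0\le w_{Sj}\le\frac p\lambda,\qquad w_{Sj}=0\ \text{ for }j\in S .
\end{equation}
For nonnegative numbers $x_i$, we have $\sum_{|J|=k}\prod_{i\in J}x_i\le(\sum_ix_i)^k/k!$. Hence, for $1\le|J|\le r$,
\begin{equation}\label{eq:count}
\avg_S\prod_{j\in J}G_n(S,j)=\avg_S\prod_{i\in S}G_n(J,i)\le\frac{d_J^{\,r}}{r!\binom nr}\lesssim q^{r|J|}.
\end{equation}
In particular, $\max_j|h_g(j)|\lesssim\|g\|_\infty$.

\subsection{Bounds on $V_n$}

Put $Q(S,S'):=n\sum_jw_{Sj}w_{S'j}$, so that
\begin{equation}\label{eq:Q}
\|h_I\|^2=\avg_{S,S'}Q(S,S')\ind_I(D_S)\ind_I(D_{S'}).
\end{equation}
Since $h_I\ge0$, we have $\sum_I\|h_I\|^2\le\|\sum_Ih_I\|^2\lesssim1$. Also $Q\le Mq^{-r}$ by \eqref{eq:basic}, so $\|h_I\|\lesssim q^{-r/2}\nu_n(I)$. As $|\cI_K|\lesssim K$, these two bounds give
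\begin{equation}\label{eq:Vcrude}
V_n(K)\lesssim\min\{K,\,m/\lambda\}^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:V}]
If $s>3/2$, then \eqref{eq:Vcrude} suffices. Let $s\le3/2$. From $\lambda\gtrsim m^{1/s}/\log m$ we get $nq^{2r}\ge\lambda^2/m\to\infty$, and $\lambda\ge m^{2/s-1}$ for large $n$.

(i) Expanding the power and exchanging the averages gives
\[
\avg_{S,S'}Q(S,S')^r=\avg_{j_1,\dots,j_r\in[n]}\Big(q^{-r^2}\avg_S\prod_{i\le r}G_n(S,j_i)\Big)^2 .
\]
The tuples with exactly $t$ distinct entries form a fraction $O(n^{t-r})$ of all tuples. For such a tuple, (A1) and \eqref{eq:count} bound the expression in parentheses by $Cq^{-r(r-t)}$. Therefore
\[
\avg_{S,S'}Q^r\lesssim\sum_{t=1}^r(nq^{2r})^{t-r}\lesssim1 .
\]
Let $u_I:=\avg_{S,S'}Q^r\ind_I(D_S)\ind_I(D_{S'})$, so that $\sum_Iu_I\lesssim1$. H\"older's inequality in \eqref{eq:Q} gives $\|h_I\|\le u_I^{1/(2r)}\nu_n(I)^{1-1/r}$. A second application gives
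\[
V_n(K)\le\Big(\sum_Iu_I\Big)^{1/(2r)}\Big(\sum_I\nu_n(I)\Big)^{1-1/r}|\cI_K|^{1/(2r)}\lesssim K^{1/(2r)} .
\]

(ii) Now $Q(S,S')\le d_{S\cup S'}/(nq^{2r})\lesssim q^{-|S\cap S'|}$. Disjoint pairs contribute $O(\nu_n(I)^2)$ to \eqref{eq:Q}. Intersecting pairs contribute, in total over $I$, at most $C\sum_{t=1}^r(nq)^{-t}\lesssim1/\lambda$. Thus $V_n(K)\lesssim1+(K/\lambda)^{1/2}$. Combining this with \eqref{eq:Vcrude} and $\lambda\ge m^{2/s-1}$,
\[
V_n(K)\lesssim1+\Big(\frac{K\wedge m}\lambda\Big)^{1/2}\lesssim K^{1-1/s},
\]
and $1-1/s<s-1$.
\end{proof}

\subsection{Hoeffding components at a fixed frequency}

For $g\in C^s(\R)$ with $s>1$, put $g_1:=P_1g$, and $g_K:=P_Kg-P_{K/2}g$ for $K=2,4,\dots$. All moments of $\psi$ of positive order vanish, so Taylor's formula gives
\begin{equation}\label{eq:LP}
\|g-P_Kg\|_\infty\lesssim K^{-s}\|g\|_{C^s},\qquad \|g_K\|_\infty\lesssim\min\{\|g\|_\infty,K^{-s}\|g\|_{C^s}\}.
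\end{equation}
The first bound holds for all real $K\ge1$. It also applies to $g'$ with $s-1$ in place of $s$, so $g=\sum_Kg_K$ in $C^1$. Let $\cA_K$ be the set of functions bounded by $1$ whose Fourier transform is supported in $[-2K,2K]$. Each $g_K$ is a multiple of an element of $\cA_K$.

Put $Y_j:=X_j/p-1$ and $Y_J:=\prod_{j\in J}Y_j$. The variables $Y_J$ are orthogonal, and $\E Y_J^2\le p^{-|J|}$. Given numbers $c_{S,J}$, indexed by the $r$-sets $S$ and the $k$-sets $J\subseteq[n]\setminus S$, define
\begin{equation}\label{eq:R}
R_{t,k}:=\avg_S\sum_{A\subseteq S,\,|A|=t}\ \sum_{|J|=k}c_{S,J}\,Y_AY_J,\qquad 0\le t\le r .
\end{equation}
We set $c_{S,J}=0$ when $J$ meets $S$.

\begin{lemma}\label{lem:L2}
Suppose that $|c_{S,J}|\le\beta(D_S)\prod_{j\in J}w_{Sj}$, where $0\le\beta\le1$. Then
\[
\E R_{0,k}^2\le\frac{(M/\lambda)^{k-1}}{m\,k!}\|h_\beta\|^2\quad(k\ge1),\qquad
\E R_{t,k}^2\lesssim\frac{(2M/\lambda)^k}{m^t\,k!}\nu_n(\beta)\quad(t\ge1),
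\]
with an implied constant depending only on $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $\sum_jw_{Sj}w_{S'j}\le Mp/\lambda$. Orthogonality therefore gives
\[
\E R_{0,k}^2\le\frac{p^{-k}}{k!}\avg_{S,S'}\beta(D_S)\beta(D_{S'})\Big(\sum_jw_{Sj}w_{S'j}\Big)^k
\le\frac{(M/\lambda)^{k-1}}{np\,k!}\avg_{S,S'}\beta(D_S)\beta(D_{S'})Q(S,S').
\]
The last average is $\|h_\beta\|^2$.

For $t\ge1$, put $F(A,J):=\binom nr^{-1}\sum_{S\supseteq A}c_{S,J}$ and $\mu(A):=\binom nr^{-1}\sum_{S\supseteq A}\beta(D_S)$. A set of size $t+k$ can be written as a disjoint union $A\cup J$ in at most $2^{t+k}$ ways. By orthogonality and Cauchy--Schwarz,
\[
\E R_{t,k}^2\le(2/p)^{t+k}\sum_{A,J}F(A,J)^2\le(2/p)^{t+k}\,\frac{(Mp/\lambda)^k}{k!}\sum_A\mu(A)^2 .
\]
Finally, $\mu(A)\lesssim n^{-t}$ and $\sum_A\mu(A)=\binom rt\nu_n(\beta)$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $0\le k\le\ell$ be integers and let $K$ be dyadic. Suppose that each $c_{S,J}(g)$ is a fixed finite linear combination of values of $g$ and $g'$, and that for all smooth $g$
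\begin{equation}\label{eq:hyp}
|c_{S,J}(g)|\le\prod_{j\in J}w_{Sj}\cdot\sup_{|x-D_S|\le\ell/K}|g^{(\ell)}(x)| .
\end{equation}
Define $R_{t,k}(g)$ by \eqref{eq:R}. There is a constant $C=C(r,M,\psi)$ such that
\begin{align*}
\sqrt m\;\E\sup_{g\in\cA_K}|R_{0,k}(g)|&\le\frac{C^{\ell+1}K^\ell\,V_n(K)}{\lambda^{(k-1)/2}\sqrt{k!}}&&(k\ge1),\\
\sqrt m\;\E\sup_{g\in\cA_K}|R_{t,k}(g)|&\le\frac{C^{\ell+1}K^{\ell+1/2}}{m^{(t-1)/2}\lambda^{k/2}\sqrt{k!}}&&(t\ge1).
\end{align*}
\end{lemma}

\begin{proof}
Put $g^y:=\psi_{2K}(\cdot-y)$. Every $g\in\cA_K$ satisfies $g=\int g(y)g^y\,dy$, so
\[
\E\sup_{g\in\cA_K}|R_{t,k}(g)|\le\int_\R\big(\E R_{t,k}(g^y)^2\big)^{1/2}dy .
\]
The Fourier transform of $\psi^{(\ell)}$ is supported in $[-2,2]$, and its derivatives of order at most three are $O((1+\ell)^32^\ell)$. Hence $|\psi^{(\ell)}(x)|\lesssim3^\ell(1+|x|)^{-3}$ uniformly in $\ell$. Let $\beta_y(x):=(1+K|x-y|)^{-3}$. If $|x-D_S|\le\ell/K$, then $\beta_y(x)\le(1+\ell)^3\beta_y(D_S)$. Thus \eqref{eq:hyp} gives
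\[
|c_{S,J}(g^y)|\le(CK)^{\ell+1}\beta_y(D_S)\prod_{j\in J}w_{Sj}.
\]
We apply Lemma \ref{lem:L2} and integrate over $y$. Since $\beta_y\le\sum_I(\sup_I\beta_y)\ind_I$ on $[0,M]$,
\begin{align*}
\int\|h_{\beta_y}\|\,dy&\le\sum_{I\in\cI_K}\|h_I\|\int\sup_I\beta_y\,dy\lesssim K^{-1}V_n(K),\\
\int\nu_n(\beta_y)^{1/2}dy&\le\sum_{I\in\cI_K}\nu_n(I)^{1/2}\int\sup_I\beta_y^{1/2}\,dy\lesssim K^{-1/2}.
\end{align*}
Since $k\le\ell$, the powers of $2M$ can be absorbed into $C^{\ell+1}$.
\end{proof}

\subsection{The linear process}

For a function $u$ on $[n]$, write $\langle u\rangle:=m^{-1/2}\sum_j(X_j-p)u(j)$. Its variance is $(1-p)\|u\|^2$. With $\bar d(j):=d_{\{j\}}/(nq)$, define
\begin{gather*}
\Lambda^0_n(g):=\Big\langle j\mapsto r\avg_{S\ni j}g(D_S)\Big\rangle,\qquad Z_n(g):=\langle h_g\rangle,\qquad \Lambda_n(g):=\Lambda_n^0(g)+Z_n(g'),\\
\xi_n:=\langle1\rangle,\qquad\zeta_n:=\langle1+2r(\bar d-1)\rangle,\qquad
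L_n(f):=\Lambda_n(f)-r\nu_n(f)\xi_n-\nu_n(xf')\zeta_n .
\end{gather*}
The variables $\xi_n$ and $\zeta_n$ have bounded variances. Consider the coefficients
\begin{equation}\label{eq:taylorcoef}
c_{S,\emptyset}(g)=g(D_S),\qquad c_{S,\{j\}}(g)=w_{Sj}\,g'(D_S).
\end{equation}
They satisfy \eqref{eq:hyp} with $\ell=k$ for every $K$, and they give $\Lambda_n^0(g)=\sqrt mR_{1,0}(g)$ and $Z_n(g')=\sqrt mR_{0,1}(g)$. By Lemma \ref{lem:main} and \eqref{eq:LP}, with suprema over $\|g\|_{C^s(\R)}\le1$ and $\|g\|_\infty\le\delta$,
\begin{equation}\label{eq:equi}
\E\sup|\Lambda_n^0(g)|\lesssim\sum_K(\delta\wedge K^{-s})K^{1/2},\qquad
\E\sup|Z_n(g')|\lesssim\sum_K(\delta\wedge K^{-s})KV_n(K).
\end{equation}
The first bound tends to zero with $\delta$. Under \eqref{eq:crit}, the second tends to zero as $n\to\infty$ and then $\delta\to0$; for bounded $K$ we use \eqref{eq:Vcrude}.

\begin{lemma}\label{lem:linear}
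Suppose also that (A2) holds. Then the finite-dimensional distributions of $L_n$ on $C^1([0,M])$ converge to those of $\bG$. If $s>1$ and \eqref{eq:crit} holds, then $L_n\Rightarrow\bG$ in $\ell^\infty(\cB_s)$.
\end{lemma}

\begin{proof}
Write $L_n(f)=\langle\phi_{n,f}\rangle$, and regard $\phi_{n,f}$ as a step function on $[0,1]$. We have $\|\phi_{n,f}\|_\infty\lesssim\|f\|_{C^1}$. By Lindeberg's theorem and the Cram\'er--Wold device, the first claim follows once $\phi_{n,f}\to\phi_f$ in $L^1$. We argue as in \cite[Lemma 2.5]{DM}.

The standard bound $|\int u(\mathbf x)v(y)F(\mathbf x;y)|\le4\|u\|_\infty\|v\|_\infty\|F\|_\square$ and (A2) give $D_{W_n}^{(t)}\to D_W^{(t)}$ in $L^1$. In particular, $D_W^{(t)}\le M$ almost everywhere. For continuous $g$, let $u:=g(D_W^{(r)})$. Let $u_n(\mathbf x):=g(D_{W_n}^{(r)}(\mathbf x))$ if the numbers $\lceil nx_i\rceil$ are distinct, and $u_n(\mathbf x):=0$ otherwise. Then $u_n\to u$ in $L^1$. This proves convergence of every term of $\phi_{n,f}$ except $h_{f'}$. For that term, $h_g=(1+o(1))\int W_n^{(r)}(\mathbf x;\cdot)u_n(\mathbf x)\,d\mathbf x$, and
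\[
\Big\|\int W_n^{(r)}u_n\,d\mathbf x-\int W^{(r)}u\,d\mathbf x\Big\|_{L^1}\le4\|g\|_\infty\|W_n^{(r)}-W^{(r)}\|_\square+M\|u_n-u\|_{L^1}\to0 .
\]

Under \eqref{eq:crit}, linearity and \eqref{eq:equi} show that $L_n$ is asymptotically equicontinuous on $\cB_s$ for the $C^1$ metric. This metric is totally bounded on $\cB_s$, so the second claim follows from \cite[Theorems 1.5.4 and 1.5.7]{vdVW}.
\end{proof}

The random normalizations enter through
\[
a:=\frac{mq^r}{N\tld q^r},\qquad b:=p^r\binom nr\Big/\binom Nr .
\]

\begin{lemma}\label{lem:norm}
If $\lambda\to\infty$, then $\sqrt m(a-1)=-\zeta_n+o_P(1)$ and $\sqrt m(b-1)=-r\xi_n+o_P(1)$.
\end{lemma}

\begin{proof}
We have $N/m=1+m^{-1/2}\xi_n$ and $b=(m/N)^r(1+O_P(1/m))$, which gives the second claim. Next,
\[
z:=\frac{N^2\tld q}{m^2q}=1+2m^{-1/2}\langle\bar d\rangle+\frac1{n^2q}\sum_{i,j}G_n(i,j)Y_iY_j .
\]
The last term is centered, with variance at most $2/(m^2q)=o(1/m)$. Since $a=(N/m)^{2r-1}z^{-r}$, the first claim follows by linearization.
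\end{proof}

\section{Convergence of the codegree processes}\label{sec:conv}

Put $\Pi_S:=\prod_{i\in S}(1+Y_i)=\sum_{A\subseteq S}Y_A$ and $\Delta_S:=\sum_jw_{Sj}Y_j$. An average over the sampled $r$-sets equals $b\avg_S\Pi_S(\cdots)$, and for a sampled set $\tld d_S/(N\tld q^r)=a(D_S+\Delta_S)$. By \eqref{eq:basic}, $\Delta_S$ is independent of $\Pi_S$, and $\E\Delta_S^2\le M/\lambda$. All stochastic error terms in this section are uniform over $f\in\cB_s$.

\subsection{Linearization of the empirical process}

\begin{proposition}\label{prop:lin}
If $1<s\le2$ and $m=o(\lambda^s)$, then $\sup_{f\in\cB_s}|T_n(f)-L_n(f)|\to0$ in probability.
\end{proposition}

\begin{proof}
For $x\ge0$ and $y\in[0,M_0]$,
\[
|f(x\wedge M)-f(y)-f'(y)(x-y)|\lesssim|x-y|^s .
\]
This is Taylor's formula if $x\le M$, and otherwise it follows from $x-y\ge M-M_0$. Take $x=a(D_S+\Delta_S)$ and $y=D_S$. Lemma \ref{lem:norm} and the moment bound on $\Delta_S$ give
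\begin{equation}\label{eq:expand}
b^{-1}\tld\nu_n(f)=\avg_S\Pi_S\{f(D_S)+f'(D_S)\Delta_S\}+(a-1)\avg_S\Pi_SD_Sf'(D_S)+o_P(m^{-1/2}).
\end{equation}
Indeed, the error is $O_P(m^{-s/2}+\lambda^{-s/2}+(m\lambda)^{-1/2})$.

For each bounded $g$, the variable $\avg_S\Pi_Sg(D_S)$ has mean $\nu_n(g)$ and variance $O(1/m)$, by Lemma \ref{lem:L2}. The family $\{xf':f\in\cB_s\}$ is totally bounded in the supremum norm on $[0,M]$, and $\avg_S\Pi_S=1/b$. Hence the second average in \eqref{eq:expand} is $\nu_n(xf')+o_P(1)$.

With the coefficients \eqref{eq:taylorcoef}, the first average equals
\[
\nu_n(f)+m^{-1/2}\Lambda_n(f)+\sum_{t\ge2}R_{t,0}(f)+R^*(f),\qquad R^*:=\sum_{t\ge1}R_{t,1}.
\]
Let $K_*$ be the largest power of two not exceeding $\lambda$. By Lemma \ref{lem:main} and \eqref{eq:LP},
\begin{align*}
\sqrt m\;\E\sup_f\Big|\sum_{t\ge2}R_{t,0}(f)\Big|&\lesssim m^{-1/2}\sum_KK^{1/2-s}\to0,\\
\sqrt m\;\E\sup_f|R^*(P_{K_*}f)|&\lesssim\lambda^{-1/2}\sum_{K\le\lambda}K^{3/2-s}\to0,
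\end{align*}
because $s>1$. For the remaining frequencies we use $R^*(g)=\avg_S(\Pi_S-1)g'(D_S)\Delta_S$ directly:
\[
\sqrt m\;\E\sup_f|R^*(f-P_{K_*}f)|\lesssim\sqrt m\,\lambda^{1-s}\lambda^{-1/2}=(m/\lambda^{2s-1})^{1/2}\to0 .
\]
Finally, \eqref{eq:equi} and \eqref{eq:Vcrude} give $\Lambda_n(f)=O_P((m/\lambda)^{1/2})$, so $(b-1)\Lambda_n(f)=o_P(1)$. Multiplying \eqref{eq:expand} by $b$, we obtain
\[
T_n(f)=\sqrt m(b-1)\nu_n(f)+\Lambda_n(f)+\sqrt m(a-1)\nu_n(xf')+o_P(1).
\]
Lemma \ref{lem:norm} completes the proof.
\end{proof}

\subsection{Necessity of the criterion}

For $I\in\cI_K$, let $\eta_I(x):=(1-K\operatorname{dist}(x,I))_+$. Then $\eta_I\ge\ind_I$, and any sum $\sum_{I\in\cI_K}\pm\eta_I$ is bounded by $3$ and is $3K$-Lipschitz. For $0<\alpha<1$ we have $\sum_KK^{-\alpha}\min\{1,K|x-y|\}\lesssim|x-y|^\alpha$. Hence, for all coefficients $|\varepsilon_I|\le1$ and all $L>0$,
\begin{equation}\label{eq:test}
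f(x):=\int_0^x\sum_{K>L}K^{-\alpha}\sum_{I\in\cI_K}\varepsilon_I\eta_I
\quad\text{satisfies}\quad\|f\|_{C^{1+\alpha}}\lesssim1,\quad\|f\|_{C^1}\lesssim L^{-\alpha},
\end{equation}
with norms taken on $[0,M]$. We also use the following fact. The process $\bG$ has standard deviation $O(\|f\|_{C^1})$ at $f$. By \cite[Example 1.5.10]{vdVW}, any sequence that converges to $\bG$ in $\ell^\infty(\cB_s)$ is therefore asymptotically equicontinuous for the $C^1$ metric.

\begin{proof}[Proof of Theorem \ref{thm:plugin}]
Proposition \ref{prop:lin} and Lemma \ref{lem:linear} give the finite-dimensional convergence and the sufficiency of \eqref{eq:crit}.

Conversely, suppose that $T_n\Rightarrow\bG$, so that $L_n\Rightarrow\bG$. By \eqref{eq:Vcrude} we may assume $\alpha:=s-1\le1/2$. Both $L_n(f)$ and, by \eqref{eq:equi}, $L_n(f)-Z_n(f')$ are asymptotically $C^1$-equicontinuous. Hence so is $Z_n(f')$. Take $\varepsilon_I=\operatorname{sgn}Z_n(\eta_I)$ in \eqref{eq:test}. We find that
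\[
\Xi_{n,L}:=\sum_{K>L}K^{-\alpha}\sum_{I\in\cI_K}|Z_n(\eta_I)|
\]
satisfies
\begin{equation}\label{eq:Xi}
\lim_{L\to\infty}\limsup_{n\to\infty}\bP(\Xi_{n,L}>\varepsilon)=0\quad\text{for every }\varepsilon>0 .
\end{equation}
Let $\sigma_I^2$ be the variance of $Z_n(\eta_I)$, and put $\sigma_{n,L}:=\sum_{K>L}K^{-\alpha}\sum_I\sigma_I$. This sum is finite by \eqref{eq:Vcrude}. Moreover,
\[
(\E\Xi_{n,L}^2)^{1/2}\le\sigma_{n,L},\qquad\sigma_{n,L}\ge\sqrt{1-p}\sum_{K>L}K^{-\alpha}V_n(K).
\]
The variable $Z_n(\eta_I)$ is a sum of independent centered terms, each bounded by $v_I:=m^{-1/2}q^{-r}\nu_n(\eta_I)$. Its fourth moment is thus at most $3\sigma_I^4+v_I^2\sigma_I^2$, and H\"older's inequality gives
\[
\E|Z_n(\eta_I)|\ge\frac{\sigma_I^2}{(3\sigma_I^2+v_I^2)^{1/2}}\ge\frac{\sigma_I-v_I}2 .
\]
Since $\sum_{I\in\cI_K}v_I\le3\sqrt m/\lambda\to0$, it follows that $\E\Xi_{n,L}\ge\sigma_{n,L}/2-o(1)$, uniformly in $L$.

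If \eqref{eq:crit} fails, there is $\varepsilon>0$ such that, for every $L$, we have $\sigma_{n,L}>8\varepsilon$ for infinitely many $n$. For such $n$, once they are large, $\E\Xi_{n,L}\ge\sigma_{n,L}/4$. The Paley--Zygmund inequality then gives $\bP(\Xi_{n,L}>\varepsilon)\ge1/64$, contradicting \eqref{eq:Xi}.
\end{proof}

\subsection{The debiased process}

\begin{proof}[Proof of Theorem \ref{thm:debiased}]
By Proposition \ref{prop:V}, we may assume \eqref{eq:poly}, which implies \eqref{eq:crit}. By Lemma \ref{lem:linear}, it suffices to show that $\widehat T_n(f)=L_n(f)+o_P(1)$.

Put $\Omega_0:=(m^{1/s}\lambda\log m)^{1/4}$. Lemma \ref{lem:norm} gives $\Omega/\Omega_0\to1$ in probability. The rate condition says that $m^{1/s}=o(\lambda\log m)$, and $\Omega_0^2$ is the geometric mean of these two quantities. Therefore
\begin{equation}\label{eq:Omega}
\Omega_0^{-s}=o(m^{-1/2}),\qquad\Omega_0^2=o(\lambda\log m),\qquad\lambda\ge m^{1/s}/\log m .
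\end{equation}
In particular, $6\Omega_0\le\lambda$ for large $n$.

\medskip\noindent\emph{Hoeffding expansion.}
Since $\tld w_{Sj}=aw_{Sj}$, the definition \eqref{eq:est} reads $\widehat\nu_n(f)=bH(g^f)$, where $g^f(x):=(P_\Omega f)(ax)$ and
\[
H(g):=\avg_S\Pi_S\Big[\prod_{j\notin S}\big\{\tau_{w_{Sj}}+Y_j(\tau_{w_{Sj}}-\mathrm{Id})\big\}g\Big](0).
\]
Here we used that the $j$th factor equals $\mathrm{Id}+p^{-1}X_j(\tau_{w_{Sj}}-\mathrm{Id})$. Expanding the product and using $\sum_jw_{Sj}=D_S$ gives $H(g)=\sum_{t,k}R_{t,k}(g)$, with
\[
c_{S,J}(g)=\Big[\prod_{j\in J}(\mathrm{Id}-\tau_{-w_{Sj}})g\Big](D_S)
=\int_{\prod_{j\in J}[0,w_{Sj}]}g^{(k)}\Big(D_S-\sum_{j\in J}x_j\Big)\,d\mathbf x .
\]
Since $w_{Sj}\le1/\lambda$, these coefficients satisfy \eqref{eq:hyp} with $\ell=k$ whenever $K\le\lambda$. We have $R_{0,0}(g)=\nu_n(g)$ and $\sqrt mR_{1,0}(g)=\Lambda_n^0(g)$. The difference $R_{0,1}(g)-m^{-1/2}Z_n(g')$ has the form \eqref{eq:R}, with coefficients
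\[
g(D_S)-g(D_S-w_{Sj})-w_{Sj}\,g'(D_S).
\]
After multiplication by $\lambda$, they satisfy \eqref{eq:hyp} with $k=1$ and $\ell=2$.

\medskip\noindent\emph{The remainder.}
Let $\mathcal R(g):=\sqrt m\{H(g)-\nu_n(g)\}-\Lambda_n(g)$, and let $u:=CK/\sqrt\lambda$ with $C\ge1$ as in Lemma \ref{lem:main}. Cauchy--Schwarz gives $\sum_{k\ge0}u^k/\sqrt{k!}\le\sqrt2\,e^{u^2}$. For $K\le\lambda$, Lemma \ref{lem:main} thus yields
\begin{align*}
\E\sup_{g\in\cA_K}|\mathcal R(g)|
&\lesssim KV_n(K)\Big(\frac K\lambda+\sum_{k\ge2}\frac{u^{k-1}}{\sqrt{k!}}\Big)+K^{1/2}\Big(m^{-1/2}+\sum_{k\ge1}\frac{u^k}{\sqrt{k!}}\Big)\\
&\lesssim K^{1+\kappa}ue^{u^2}.
\end{align*}
With probability tending to one, every $g^f$ lies in the deterministic class $\mathcal G$ of functions with $\|g\|_{C^s(\R)}\le C'$ and Fourier support in $[-3\Omega_0,3\Omega_0]$, for a suitable constant $C'$. For $g\in\mathcal G$, the blocks $g_K$ vanish when $K\ge6\Omega_0$. For $K<6\Omega_0$, \eqref{eq:Omega} gives $e^{u^2}=m^{o(1)}$. Fix $0<\varepsilon<\min\{1,s-1-\kappa\}$. By \eqref{eq:LP} and \eqref{eq:Omega},
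\[
\E\sup_{g\in\mathcal G}|\mathcal R(g)|\le m^{o(1)}\lambda^{-1/2}\sum_{K<6\Omega_0}K^{1-\varepsilon}\le m^{o(1)}\lambda^{-\varepsilon/2}\to0 .
\]

\medskip\noindent\emph{Removing the cutoff and the dilation.}
By \eqref{eq:LP}, \eqref{eq:Omega} and Taylor's formula,
\[
\nu_n(g^f)=\nu_n(f)+(a-1)\nu_n(xf')+o_P(m^{-1/2}).
\]
The functions $g^f-f$ are bounded in $C^s(\R)$ with probability tending to one. Since $f$ has compact support, $\|g^f-f\|_\infty\lesssim\Omega^{-s}+|a-1|=o_P(1)$. Hence \eqref{eq:equi} gives $\Lambda_n(g^f)=\Lambda_n(f)+o_P(1)$ and $\Lambda_n(f)=O_P(1)$. Combining these estimates,
\[
\widehat T_n(f)=\sqrt m(b-1)\nu_n(f)+\Lambda_n(f)+\sqrt m(a-1)\nu_n(xf')+o_P(1),
\]
which equals $L_n(f)+o_P(1)$ by Lemma \ref{lem:norm}.
\end{proof}

\section{Proofs of the sharpness results}

By \eqref{eq:logs}, the result quoted in Section \ref{sec:examples} applies to the densities $\rho_n$ fixed in Section \ref{sec:sharp}.

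\subsection{The bias of the empirical distribution}

\begin{proof}[Proof of Proposition \ref{prop:pluginrate}]
Erd\H os--R\'enyi graphs with edge probability $\rho_n$ are almost surely admissible, with $W\equiv1$. For this graphon, \eqref{eq:phi} gives $\bG\equiv0$. Each $d_S$ is $\mathrm{Bin}(n-r,\rho_n^r)$, so Markov's inequality gives $\avg_S(d_S-(n-r)\rho_n^r)^2\le2n\rho_n^r$ with probability at least $1/2$. We can therefore fix an admissible sequence, and numbers $x_n\to1$, such that $\avg_S(D_S-x_n)^2\le3/\lambda$.

Put $\omega:=\sqrt\lambda/2$ and $u_n(x):=\cos(\omega(x-x_n))$. Then $\nu_n(u_n)\ge1-3\omega^2/(2\lambda)=5/8$. Also $f_n:=c\,\omega^{-s}u_n\in\cB_s$ for a small constant $c>0$. Since $\lambda/m\to0$, Lemma \ref{lem:norm} gives $\omega|a-1|=o_P(1)$. Hence
\[
\tld\nu_n(u_n)=\avg_S\Pi_S\,u_n\big((D_S+\Delta_S)\wedge M\big)+o_P(1).
\]
The error is bounded in $L^2$, so its mean tends to zero. Uniformly in $S$, we have $\bP(D_S+\Delta_S>M)\lesssim1/\lambda$. As $\lambda\Delta_S$ is a centered $\mathrm{Bin}(d_S,p)$ variable and $pd_S=\lambda D_S$, we also have $\E e^{i\omega\Delta_S}=e^{-(1-p)D_S/8}+o(1)$ uniformly. Using $\avg_S(D_S-1)^2\to0$, we conclude that
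\[
\E\,\tld\nu_n(u_n)-\nu_n(u_n)\le-\tfrac58\big(1-e^{-(1-p_\infty)/8}\big)+o(1).
\]
The difference $\tld\nu_n(u_n)-\nu_n(u_n)$ is at least $-2$. It is therefore below a negative constant with probability bounded away from zero.
\end{proof}

\subsection{A lower bound for all estimators}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
We use the method of two fuzzy hypotheses \cite[Section 2.7.4]{Tsy}. In this proof we write $\lambda=m\rho_n$.

\medskip\noindent\emph{The priors.}
Put $v:=\lfloor1/p\rfloor$, $k:=\lfloor n/(3v)\rfloor$ and $\theta:=9\rho_n/4$, so that $k\asymp m$ and $k\theta\asymp\lambda$. Form $k$ row groups and $2k$ column groups of $v$ vertices each, and leave the remaining vertices isolated. A matrix $y\in\{0,1\}^{k\times2k}$ defines the graph in which row group $i$ is completely joined to column group $j$ when $y_{ij}=1$.

A group contains no sampled vertex with probability $(1-p)^v\ge(1-p)^{1/p}$. By (A4), there is $c_1\in(0,1)$ such that at least $c_1k$ column groups are unsampled with probability tending to one. Put
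\[
t:=(C_0\log m/\lambda)^{1/2}\to0,\qquad z:=1-\theta+\theta e^{it}.
\]
Since $|z|^2=1-2\theta(1-\theta)(1-\cos t)$, we can fix $C_0$ so that $|z|^{c_1k}\le m^{-2}$. Write $|y_i|$ for the $i$th row sum. Under the prior $\pi_\pm$, the rows are independent, each with density
\[
\frac{1\pm\cos(t|y_i|)}{1\pm\operatorname{Re}z^{2k}}\le3
\]
with respect to $\mathrm{Ber}(\theta)^{\otimes2k}$.

\medskip\noindent\emph{Indistinguishability.}
Integrating out $u\ge c_1k$ entries of a row multiplies $e^{it|y_i|}$ by $z^u$ and removes those entries from the sum. The remaining entries thus have density $1+O(m^{-2})$ with respect to independent $\mathrm{Ber}(\theta)$ variables, under either prior. Given $\tld V$, the observed graph depends only on the columns whose groups are sampled. The two laws of the observed graph are therefore at total variation distance $O(km^{-2})+o(1)=o(1)$.

\medskip\noindent\emph{Admissibility.}
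By the preceding step, each entry has mean $\theta(1+O(m^{-2}))$. The entries in a column are independent, and each row has density at most $3$. Since $k\theta/\log k\to\infty$, Chernoff's bound shows that, with probability tending to one, all row sums are $(1+o(1))2k\theta$ and all column sums are $(1+o(1))k\theta$. For fixed $\varepsilon>0$, Bernstein's inequality and a union bound give
\[
\pi_\pm\Big(\max_{A,B}\Big|\sum_{i\in A,\,j\in B}(y_{ij}-\theta)\Big|>\varepsilon k^2\theta\Big)\le3^k\,2^{3k+1}e^{-c_\varepsilon k^2\theta}\to0 .
\]
Each row sum has variance at most $6k\theta$. With $\bar q:=4k^2v^2\theta/n^2\sim\rho_n$, this gives
\begin{equation}\label{eq:qbar}
q/\bar q=1+O_P((m\lambda)^{-1/2}).
\end{equation}
Thus the normalized degrees are $3/2+o_P(1)$ in the row groups and $3/4+o_P(1)$ in the column groups, uniformly. Moreover, $W_n$ converges in cut norm, in probability, to the kernel that equals $9/4$ when exactly one coordinate lies in $[0,1/3]$ and vanishes otherwise.

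\medskip\noindent\emph{Separation.}
Put $\omega:=tn\bar q/v\asymp(\lambda\log m)^{1/2}$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[5/4,\infty)$. For a small constant $c>0$, the functions $f_n(x):=c\,\omega^{-s}\chi(x)\cos(\omega x)$ lie in $\cB_s$, and $\|f_n\|_{C^1}\to0$.

A vertex in row group $i$ has normalized degree $v|y_i|/(nq)$. By \eqref{eq:qbar}, $\omega$ times this degree equals $t|y_i|+o_P(1)$, uniformly in $i$. Under independent Bernoulli entries, both $\cos(t|y_i|)$ and $\cos(2t|y_i|)$ have mean $o(1)$. Hence $\cos(t|y_i|)$ has mean $\pm1/2+o(1)$ under $\pi_\pm$. The row groups contain a fraction $1/3+o(1)$ of the vertices, so Chebyshev's inequality gives
\[
\nu_n(f_n)=c\,\omega^{-s}\big(\pm\tfrac16+o_P(1)\big)\quad\text{under }\pi_\pm .
\]

Choose sets $\mathcal Y_n^\pm$ of matrices, with $\pi_\pm(\mathcal Y_n^\pm)\to1$, on which the errors in the last two steps are bounded by a deterministic null sequence. Every sequence of graphs chosen from $\mathcal Y_n^+\cup\mathcal Y_n^-$ is then admissible. The test that selects a prior according to the sign of $\check\nu_n(f_n)$ errs with probability at least $1/2-o(1)$ under one of the priors. It therefore errs with probability at least $1/2-o(1)$ for some fixed matrix in $\mathcal Y_n^+\cup\mathcal Y_n^-$. When it errs, $|\check\nu_n(f_n)-\nu_n(f_n)|\ge c\,\omega^{-s}/7$.
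\end{proof}

\subsection{The endpoint $s=3/2$}

\begin{proof}[Proof of Proposition \ref{prop:endpoint}]
We use the block graphon of \cite[Proposition 1.10]{DM}, with more slowly decaying block sizes and with test functions at all scales. Partition $[0,1)$ into consecutive intervals $A_j$, $j\ge1$, whose lengths $a_j$ are proportional to $1/(j\log^2(j+1))$. Let $d_j$ be $1/2$ plus the midpoint of $A_j$, and put
\[
W:=\sum_j\frac{d_j}{a_j}\ind_{A_j\times A_j}.
\]
Then $\int W=1$, and $d:=D_W^{(1)}$ equals $d_j\in(1/2,3/2)$ on $A_j$. By the result quoted in Section \ref{sec:examples}, there is an admissible sequence of unweighted graphs with limit $W$.

For $I\in\cI_K$, put $f_I(x):=\int_0^x\eta_I$, so that $\|f_I\|_\infty\le2/K$. Since $W$ is block diagonal, the second term of $\phi_{f_I}$ in \eqref{eq:phi} is $d(x)\eta_I(d(x))$. Thus
\[
\|\phi_{f_I}\|_{L^2}\ge\tfrac12\|\eta_I(d)\|_{L^2}-\frac CK-C\int_0^1\eta_I(d).
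\]
The last two terms have a bounded sum over $I\in\cI_K$.

The blocks with $j\ge K$ fill an interval $[1-t_K,1)$ with $t_K\gtrsim1/\log(2K)$. They have lengths $a_j\le1/j\le1/K$, so $|d(x)-x-1/2|\le1/(2K)$ on this interval. At least $Kt_K-2$ intervals $I\in\cI_K$ lie in $[3/2-t_K,3/2)$. For each of them, $\eta_I(d(x))\ge1/2$ whenever $x+1/2\in I$, and so $\|\eta_I(d)\|_{L^2}\ge K^{-1/2}/2$. Hence
\[
\sum_{I\in\cI_K}\|\phi_{f_I}\|_{L^2}\ge\frac{cK^{1/2}}{\log(2K)}-C .
\]
It follows that $\Xi_L:=\sum_{K\le L}K^{-1/2}\sum_{I\in\cI_K}|\bG(f_I)|$ satisfies $\E\Xi_L\to\infty$. The variables $\bG(f_I)$ are Gaussian, so $\E\Xi_L^2\le\frac\pi2(\E\Xi_L)^2$. The Paley--Zygmund inequality gives $\bP(\Xi_L\ge\E\Xi_L/2)\ge1/(2\pi)$. By \eqref{eq:test} and linearity, $\Xi_L$ is at most a constant times the maximum of $|\bG|$ over a finite subset of $\cB_{3/2}$. Thus $\bG$ is unbounded on a countable subset of $\cB_{3/2}$ with positive probability.
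\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
Sufficiency follows from Theorems \ref{thm:plugin} and \ref{thm:debiased} and Proposition \ref{prop:V}. If $s\le3/2$, then $\cB_s$ contains a multiple of $\cB_{3/2}$, and Proposition \ref{prop:endpoint} rules out convergence.

Suppose that $\sqrt m(\check\nu_n-\nu_n)\Rightarrow\bG$ for every admissible sequence. Asymptotic $C^1$-equicontinuity and $\bG(0)=0$ show that $\sqrt m(\check\nu_n-\nu_n)(f_n)\to0$ in probability for the functions in Theorem \ref{thm:minimax}. That theorem forces $\sqrt m(\lambda\log m)^{-s/2}\to0$. For the empirical distribution, Proposition \ref{prop:pluginrate} forces $\sqrt m\lambda^{-s/2}\to0$.
\end{proof}

\subsection{Failure of the criterion for $r=2$}

\begin{proof}[Proof of Proposition \ref{prop:two}]
\emph{Construction.}
Let $\ell:=\lfloor n^{1/100}\rfloor$, and put $\pi_e:=\ell^{-3}(1+e\ell^{-4})$ for $e\in[\ell^4]$. Split $[n]$ into a left and a right side, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Give each left vertex $u$ a random set $A_u\subseteq[\ell^4]$ that contains each $e$ with probability $\ell^{-2}$. Give each right vertex $j$ a random set $B_j$ that contains $e$ with probability $\pi_e$. All choices are independent. Put
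\[
z_j(e):=\ind\{e\in B_j\}-\pi_e,\qquad F(u,j):=4+\ell\sum_{e\in A_u}z_j(e).
\]
Since $|F|\le4+\ell^5$, we may apply Hoeffding's inequality to averages over one side, conditionally on the other. With probability tending to one, uniformly and up to errors $O(\ell^{-20})$,
\begin{align*}
\avg_jF(u,j)&=4,&\avg_jF(u,j)F(u',j)&=16+\ell^2\sum_{e\in A_u\cap A_{u'}}\pi_e(1-\pi_e),\\
\avg_uF(u,j)&=\mu_j,&\avg_uF(u,j)F(u,j')&=\mu_j\mu_{j'}+(1-\ell^{-2})\sum_ez_j(e)z_{j'}(e),
\end{align*}
where $\mu_j:=4+\ell^{-1}\sum_ez_j(e)$.

The sizes $|A_u|$, $|A_u\cap A_{u'}|$, $|B_j|$ and $|B_j\cap B_{j'}|$ are sums of independent indicators, with means $\ell^2$, $1$, at most $2\ell$, and at most $4\ell^{-2}$. Thus, with probability tending to one, for all distinct vertices,
\[
|A_u|\le2\ell^2,\qquad|A_u\cap A_{u'}|\le\ell^{1/2},\qquad\big||B_j|-\E|B_j|\big|\le\ell^{3/4},\qquad|B_j\cap B_{j'}|\le100,
\]
and $B_j\cap B_{j'}=\emptyset$ for all but a vanishing fraction of pairs.

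Let $\mathcal S_e$ be the set of left pairs with $A_u\cap A_{u'}=\{e\}$. A given pair belongs to it with probability at least $\ell^{-4}/3$. By Hoeffding's inequalities for sums and $U$-statistics, with probability tending to one, every $e$ satisfies $|\mathcal S_e|\gtrsim n^2\ell^{-4}$ and $|\{j:e\in B_j\}|\gtrsim n\ell^{-3}$. Fix a realization with all these properties. Then
\[
\ell\,|A_u\cap B_j|\le F(u,j)\le3\ell^3 .
\]
Let $G_n$ be the bipartite graph with weights $F(u,j)/(3\ell^3)$.

\medskip\noindent\emph{The assumptions.}
Assumption (A1) holds, and $q=\frac23\ell^{-3}(1+O(\ell^{-20}))$. Hence $\lambda\asymp n^{94/100}$ and $m=o(\lambda^{11/10})$. All four averages above converge as follows: the first moments are $4+o(1)$, the average for a left pair is $16+o(1)$, and the average $c_{jj'}$ for a right pair is $16+|B_j\cap B_{j'}|+o(1)$. So the normalized degrees are $1+o(1)$ and the normalized codegrees are at most $116/8+o(1)$. This proves (A3) with $M=15$.

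For $t\in\{1,2\}$, consider the array $\prod_{i\le t}F(u_i,j)-4^t$. By two applications of Cauchy--Schwarz, the fourth power of its cut norm is at most
\[
\avg_{j,j'}\Big(c_{jj'}^t-4^t\big(\avg_uF(u,j)\big)^t-4^t\big(\avg_uF(u,j')\big)^t+16^t\Big)^2 .
\]
The terms with $j\ne j'$ are bounded, and they are $o(1)$ when $B_j\cap B_{j'}=\emptyset$. The diagonal contributes $O(\ell^{24}/n)$. The cut norm therefore tends to zero, and the same argument applies with the sides exchanged. This proves (A2), with $W=2$ between the two halves of $[0,1]$ and $W=0$ within them.

\medskip\noindent\emph{The criterion.}
For $S\in\mathcal S_e$,
\[
D_S=2+\tfrac18\ell^2\pi_e(1-\pi_e)+O(\ell^{-20}).
\]
The main terms for different $e$ are at least $\ell^{-5}/9$ apart. Let $K_n$ be the power of two in $[20\ell^5,40\ell^5)$. Then no interval in $\cI_{K_n}$ contains codegrees from two different sets $\mathcal S_e$. By nonnegativity and the triangle inequality,
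\[
V_n(K_n)\ge\sum_e\|h^e\|,\qquad h^e(j):=n\avg_S\ind\{S\in\mathcal S_e\}\,w_{Sj}.
\]
If $e\in B_j$ and $S\in\mathcal S_e$, then $nw_{Sj}\ge\ell^2/5$. Thus $h^e(j)\gtrsim\ell^{-2}$ for a fraction $\gtrsim\ell^{-3}$ of the vertices, and $\|h^e\|\gtrsim\ell^{-7/2}$. Summing over the $\ell^4$ values of $e$ gives $V_n(K_n)\gtrsim\ell^{1/2}\asymp K_n^{1/10}$. Since $K_n\to\infty$, the criterion \eqref{eq:crit} fails for $s=11/10$.
\end{proof}

\end{document}
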